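# A short proof of the Bradic–Song oracle inequality for the nonparametric Cox model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradic and Song stated an empirical $L_2$ oracle inequality for group-penalized partial likelihood in a misspecified Cox model. We prove a sharper inequality in about a page, from convexity and one Hoeffding bound. The argument covers convex group penalties and needs neither bounded covariate effects nor a centred dictionary. It uses the restricted eigenvalue condition at a single vector. The weight in the original statement is degenerate, so we prove the inequality with a larger weight and deduce the original. Two complements treat the original probability bound and a fast rate.

## 1. Setting and results

### The model

We observe $n$ independent right-censored subjects with covariates $X_i$, follow-up times $Z_i$ and counting processes $N_i$. With $Y_i(t)=1\{Z_i\ge t\}$, the processes
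$$M_i(t)=N_i(t)-\int_0^tY_i(s)e^{g(X_i)}\lambda_0(s)\,ds$$
are martingales on $[0,\tau]$, where $\Lambda_0(\tau)=\int_0^\tau\lambda_0<\infty$.

Except in Section 4.1, probabilities are conditional on the covariates. We identify a function $v$ with the vector $(v(X_i))_{i\le n}$, and write
$$\|v\|^2=\frac1n\sum_i v_i^2,\qquad \operatorname{osc}v=\max_i v_i-\min_i v_i .$$

The dictionary vectors $\Psi_{jk}=(\Psi_k(X_{ij}))_i$, for $j\le p$ and $k\le d$, have entries bounded by $C$ in absolute value. Put
$$f_b=\sum_{j,k}b_{jk}\Psi_{jk},\qquad P(b)=\sum_j d^{1/\gamma_j^*}\rho(\|b_j\|_{\gamma_j}),\qquad \frac1{\gamma_j}+\frac1{\gamma_j^*}=1 .$$
Here $\rho$ is convex and, as is implicit in [1], $\rho(0)=0$ and $\rho_0:=\rho'(0+)>0$.

Let $t_1<\dots<t_N$ be the failure times in $[0,\tau]$. Let $i_q$ be the subject failing at $t_q$, and let $\mathcal R_q=\{i:Z_i\ge t_q\}$. Define
$$p_{qi}(f)=\frac{e^{f_i}1\{i\in\mathcal R_q\}}{\sum_{l\in\mathcal R_q}e^{f_l}},\qquad \omega_i(f)=\sum_q p_{qi}(f),\qquad L(f)=-\frac1n\sum_q\log p_{q,i_q}(f).$$
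Write $E_q^f$ and $\operatorname{Var}_q^f$ for mean and variance under $p_q(f)$. The estimator $\hat\beta$ minimizes $L(f_b)+\lambda P(b)$, and $\hat f=f_{\hat\beta}$.

Let $\beta^*$ be a vector that depends at most on the covariates, with group support $J$. Set
$$f^*=f_{\beta^*},\qquad a=\|g-f^*\|,\qquad \bar d=\sum_{j\in J}d^{2/\gamma_j^*},\qquad u=e^{\|\beta^*\|_1}.$$
In [1], $\beta^*$ is the best sparse approximation of $g$. For that choice, $a^2$ is the oracle error $\min_b\|f_b-g\|^2$.

The Hessian form of $L$ at $f^*$ is $Q(v)=\frac1n\sum_q\operatorname{Var}_q^{f^*}(v)$. The restricted eigenvalue condition of [1] is
$$Q(f_x)\ge\zeta^2\sum_{j\in J}\rho(\|x_j\|_{\gamma_j})^2\quad\text{whenever }P(x_{J^c})\le7P(x_J).\tag{RE}$$
Since $Q$ is random, conclusions are asserted for those samples on which (RE) holds. We put $R=\lambda\sqrt{\bar d}/\zeta$.

### The known result

Theorem 1 of Bradic and Song [1] states that, with probability at least $1-\delta$,
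$$\|\hat f-g\|^2\le(1+\underline\omega^{-1})a^2+\bigl(64e^{2C\upsilon_1}+32e^{2C\upsilon_2}\bigr)\frac{R^2}{\underline\omega}.\tag{1}$$
Here $\upsilon_1,\upsilon_2\in[0,1]$, and
$$\underline\omega=\inf\bigl\{\omega_i(f_{\beta^*+c(b-\beta^*)}):\ P(b_{J^c})\le7P(b_J),\ 0<c<1,\ i\le n\bigr\}.$$
Besides (RE), they assume a lower bound on $\lambda$, that $\mathbb Ee^{g(X)}<\infty$, and that $D:=\Pr(Z\ge\tau)>0$. They also assume that $e^{f_b}$ is bounded over a parameter set $\mathcal B\ni\beta^*$. Their Theorem 2 drops this last assumption. It replaces $\underline\omega^{-1}$ by a number that is at least $\omega_*^{-1}$, where
$$\omega_*=\min_i\omega_i(f^*).$$

Their $\delta$ is written out in Section 4.1. It satisfies
$$\delta\ge2pd\,e^{-\alpha_0},\qquad \alpha_0=\frac{n\kappa^2d^{2/\gamma_j^*}}{16c_1^2u^2},\qquad \kappa:=\frac{\lambda\rho_0}{C},\tag{2}$$
with a constant $c_1$ that is left unspecified.

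The only earlier argument I know for (1) is that of [1]. It uses four lemmas and three propositions. These rest on bracketing entropy, the Dvoretzky–Kiefer–Wolfowitz inequality, two martingale inequalities, truncation, a cone argument and sandwich bounds for the likelihood.

Several related results are known, but none states (1):

- Huang, Sun, Ying, Yu and Zhang [2] treat the correctly specified Lasso by a martingale bound, a cone argument and a Hessian comparison.
- Kong and Nan [3] bound the population excess risk over a bounded parameter set.
- Lemler [4] and Bussy, Alaya, Jannot and Guilloux [5] prove Kullback–Leibler oracle inequalities.
- Xiao, Yan, Zhang and Zhang [6] study the weighted group Lasso under misspecification.

### What is new

Fix any $U\ge e^{\operatorname{osc}f^*}$ that depends at most on the covariates. For example, $U=u^{2C}$ will do.

**Theorem A.** Suppose that $\sqrt n\,\kappa\ge24U$. Outside an event of probability at most
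$$\delta_0=2pd\,e^{-n\kappa^2/8}+e^{-n\kappa^2/(144U)},$$
condition (RE) implies
$$\|\hat f-g\|^2\le(1+\omega_*^{-1})\,a^2+\frac{R^2}{\omega_*}.\tag{3}$$
The right side is read as $+\infty$ if $\omega_*=0$. Condition (RE) is needed only at $x=\beta^*$.

Compared with (1), the weight is larger, and a constant of at least $96$ has become $1$. The assumptions on $\mathcal B$, $\mathbb Ee^g$ and $D$ are not used.

**Corollary B.**

1. If $c_1\ge9d^{1/\gamma_j^*}U/u$, then for every $\lambda>0$ inequality (3) holds with probability at least $1-\delta$. For such $c_1$ this gives Theorems 1 and 2 of [1]. It also gives the variant of Theorem 1 in which the infimum defining $\underline\omega$ is restricted to $b\in\mathcal B$.
2. Theorem 1 of [1], exactly as printed, holds for every value of $c_1$.

Two points about the scope of these statements should be made plainly.

First, part 2 holds for a degenerate reason: the printed $\underline\omega$ equals zero. The substance is Theorem A and part 1. The constant in part 1 is not absolute, and Section 4.1 shows that no absolute constant works once $\underline\omega$ is replaced by $\omega_*$.

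Second, even $\omega_*$ is at most $U/n$. This observation is what makes the proof short. It shows that (3) follows from a bound on the penalty $P(\hat\beta)$, so no curvature estimate between $\beta^*$ and $\hat\beta$ is needed. It also means that (1) and (3) should not be read as convergence rates. Section 4.2 gives a bound that is one.

## 2. Proof of Theorem A

Hölder's inequality and $\rho(z)\ge\rho_0z$ give
$$\rho_0\|b\|_1\le P(b),\qquad\text{hence}\qquad \kappa\|f_b\|_\infty\le\lambda P(b).\tag{4}$$
The derivative of $-L$ at $f$ in the direction $v$ is the score
$$S_f(v)=\frac1n\sum_q\bigl(v_{i_q}-E_q^fv\bigr)=\frac1n\sum_i\bigl(N_i(\tau)-\omega_i(f)\bigr)v_i .$$
Since $L$ is convex,
$$L(f)-L(f')\le S_f(f'-f).\tag{5}$$

The only probabilistic input is a bound for the score at the true function $g$. It is a variant of [2, Lemma 3.3].

**Lemma.** For fixed $v\in\mathbb R^n$ and $z>0$, we have $\Pr\{S_g(v)>z\operatorname{osc}v\}\le e^{-2nz^2}$.

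*Proof.* We may assume $\operatorname{osc}v=1$, since $S_g$ is linear and vanishes on constants. For $\theta>0$ let
$$\ell_i(t)=e^{\theta v_i}\frac{\sum_lY_l(t)e^{g_l}}{\sum_lY_l(t)e^{g_l+\theta v_l}},\qquad G(t)=\prod_{t_q\le t}\ell_{i_q}(t_q),$$
with $\ell_i=1$ when nobody is at risk. The $\ell_i$ are bounded and predictable, and $\sum_i(\ell_i-1)Y_ie^{g_i}=0$. Therefore
$$dG=G_-\sum_i(\ell_i-1)\,dN_i=G_-\sum_i(\ell_i-1)\,dM_i .$$
So $G$ is a bounded martingale, and $\mathbb EG(\tau)=1$.

Hoeffding's lemma [7] says that $E_q^ge^{\theta v}\le\exp(\theta E_q^gv+\theta^2/8)$. As $N\le n$, it follows that $G(\tau)\ge\exp(n\theta S_g(v)-n\theta^2/8)$. Apply Markov's inequality with $\theta=4z$. ∎

Now put $r=g-f^*$ and $\sigma=\sqrt n\,\kappa/(24U)\ge1$.

**Step 1: the good event.** Apply the lemma to the $2pd$ vectors $\pm\Psi_{jk}$ with $z=\kappa/4$. Apply it also to $-r$ with $z=\sigma\sqrt{2U/n}$. We have $\operatorname{osc}\Psi_{jk}\le2C$ and $\operatorname{osc}r\le\sqrt{2n}\,a$. Using (4), we find that outside an event of probability at most $\delta_0$,
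$$|S_g(f_b)|\le\tfrac\lambda2P(b)\ \text{ for all }b,\qquad S_g(-r)\le2\sigma\sqrt U\,a.\tag{6}$$

**Step 2: three deterministic bounds.** We claim that
$$\omega_*\le\min(1,U/n),\qquad S_{f^*}(r)\le2\sqrt U\,a,\qquad \lambda P(\beta^*)\le\sqrt U\,R.\tag{7}$$
Write $p_{qi}=p_{qi}(f^*)$, and note that $p_{qi}\le U/|\mathcal R_q|$.

If $\omega_*>0$, every subject lies in $\mathcal R_1$. Subject $i_1$ lies in no later risk set, so $\omega_*\le p_{1,i_1}\le\min(1,U/n)$.

Next, $|\mathcal R_q|\ge N-q+1$, so
$$\sum_i\omega_i(f^*)^2\le2\sum_{q\le q'}\sum_ip_{qi}p_{q'i}\le2\sum_q(N-q+1)\frac U{|\mathcal R_q|}\le2nU.$$
Since $(N_i(\tau)-\omega_i)^2\le1+\omega_i^2$, Cauchy–Schwarz gives $S_{f^*}(r)\le\sqrt{1+2U}\,a\le2\sqrt U\,a$.

Finally, Cauchy–Schwarz and (RE) at $x=\beta^*$ give $\lambda P(\beta^*)\le R\sqrt{Q(f^*)}$. Moreover $\sqrt{Q(f^*)}\le\frac12\operatorname{osc}f^*\le\log\sqrt U\le\sqrt U$.

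**Step 3: bounding the penalty.** Let $\Pi=\lambda P(\hat\beta)+\lambda P(\beta^*)$. Use the minimality of $\hat\beta$, then (5) twice, then (6) and (7):
$$\begin{aligned}
\Pi-2\lambda P(\beta^*)&\le[L(f^*)-L(g)]+[L(g)-L(\hat f)]\\
&\le S_{f^*}(r)+S_g(-r)+S_g(\hat f)-S_g(f^*)\\
&\le4\sigma\sqrt U\,a+\Pi/2 .
\end{aligned}$$
Hence $\Pi\le8\sigma\sqrt U\,a+4\sqrt U\,R\le8\sigma\sqrt U(a+R)$. By (4),
$$\|\hat f-f^*\|_\infty\le\frac\Pi\kappa\le\frac13\sqrt{\frac nU}\,(a+R).$$

**Step 4: conclusion.** Since $\omega_*\le U/n$, the triangle inequality gives
$$\sqrt{\omega_*}\,\|\hat f-g\|\le\bigl(\sqrt{\omega_*}+\tfrac13\bigr)a+\tfrac13R .$$
Since $\omega_*\le1$, we have $(\sqrt{\omega_*}+\frac13)^2\le\omega_*+\frac79\le\frac89(1+\omega_*)$. Square the display and use $(s+t)^2\le\frac98s^2+9t^2$. This gives
$$\omega_*\|\hat f-g\|^2\le(1+\omega_*)a^2+R^2,$$
which is (3). ∎

The proof uses only that the objective at $\hat\beta$ is no larger than at $\beta^*$. It therefore also covers minimization over any set containing $\beta^*$.

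## 3. Proof of Corollary B

*Part 1.* We may assume $\delta<1$, so that $e^{-\alpha_0}<1/2$ by (2). The assumption on $c_1$ gives $n\kappa^2\ge1296U^2\alpha_0>(24U)^2$. Thus Theorem A applies, and
$$\delta_0\le(2pd+1)e^{-9\alpha_0}\le2pd\,e^{-\alpha_0}\le\delta .$$
The choice $b=\beta^*$ is allowed in the definition of $\underline\omega$, with or without the restriction to $\mathcal B$. Hence $\underline\omega\le\omega_*$, and (3) implies (1). It implies the bound of Theorem 2 of [1] in the same way.

*Part 2.* The printed $\delta$ involves $m^*=\min_{j\in J}\|\beta_j^*\|_{\gamma_j}$, so it presupposes $\beta^*\ne0$. Then (RE) gives $Q(f^*)>0$. Hence some $l\in\mathcal R_1$ has $f^*_l\ne f^*_{i_1}$.

Every real multiple of $\beta^*$ is an allowed $b$ in the definition of $\underline\omega$. Therefore
$$\underline\omega\le\inf_{s\in\mathbb R}\omega_{i_1}(sf^*)\le\inf_{s\in\mathbb R}e^{s(f^*_{i_1}-f^*_l)}=0,$$
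and the right side of (1) is infinite. ∎

This completes the proof of the main theorem. Nothing below is needed for it.

## 4. Two complements

### 4.1 With the weight $\omega_*$, the constant $c_1$ cannot be absolute

The failure probability in [1] is
$$\delta=2pd\max\Bigl\{e^{-\alpha_0},\Bigl(3+\frac{3W^2}{8ed}\Bigr)e^{-\min(\alpha_1,\dots,\alpha_4)}\Bigr\}+4pd\Pr\bigl(\max_ie^{g_i}>y\bigr),$$
where
$$\alpha_1=\frac{n^2C\lambda\rho_0}{2\lambda_0(\tau)},\qquad \alpha_2=\frac{n^2C\lambda_0(\tau)D^2d^{2/\gamma_j^*}\log d}{u^4e^{2m^*C}},$$
$$\alpha_3=\frac{nD^2}2,\qquad \alpha_4=\frac{n^2M^2\lambda^2\rho_0^2}{2\theta^2+2M\sqrt n\lambda\rho_0y/3}.$$
Here $W$ is a constant and $M^{-1}=\tau\lambda_0(\tau)\Lambda_0(\tau)C$. The number $y$ is a truncation level, and $\theta^2\ge n\,\mathbb E[e^{2g}1\{e^{2g}\le y\}]$.

**Proposition C.** For any fixed $c_1$ and $W$, there are models satisfying the hypotheses of [1] with the following property. With probability greater than $\delta$, (RE) holds, but (1) with $\omega_*$ in place of $\underline\omega$ fails.

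*Proof.* Let $n$ be a large power of $16$, and take
$$p=2,\quad d=n^{3/4}-1,\quad \gamma_j=\infty,\quad \rho(z)=z,\quad C=\tau=1,\quad \lambda=n^{-2/3},\quad \varepsilon=n^{-3/5}.$$

The first covariate is uniform on $d+1$ points, called cells. On these points, $\Psi_1,\dots,\Psi_d$ are the nonconstant columns of a normalized Hadamard matrix. The second covariate is independent of the first and takes two further values, coded by a fair sign $\xi$. At these values every $\Psi_k$ equals $(1+\varepsilon\xi)/2$.

Let $g=f^*=\Psi_{11}$, so that $a=0$. Censor only at time $1$, and choose a baseline hazard with $\Lambda_0(1)=1/100$ and $\lambda_0(1)=1/n$. Let $\mathcal B$ be any bounded convex set containing $\beta^*$. The lower bound on $\lambda$ in [1] is $8Aun^{1/4}\lambda_0(\tau)(d\rho_0)^{-1}\sqrt{\log(pd)/n}$. It is met for any fixed $A$ once $n$ is large.

Take $y=e^2$ and $\theta^2=e^2n$. Then $D>0.97$, and all the $\alpha_k$ except $\alpha_3$ grow faster than $n$. So $\delta\le e^{-0.4n}$ for large $n$.

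By Chernoff bounds, the following hold with probability tending to one:

- $n/1000\le N\le n/10$;
- each cell contains at most $2n^{1/4}$ subjects;
- each cell contains at least $n^{1/4}/3$ survivors of each sign.

These conditions do not involve the signs of the failed subjects. So, with probability at least $2^{-n/10-1}>\delta$, they hold and every failed subject has $\xi=+1$. We work on this event.

For any function $v$ of cell and sign,
$$\frac1n\sum_{\text{survivors}}v_i^2\ge\frac23\,\mathbb E_{\rm unif}\,v^2.\tag{8}$$
Also $p_{qi}(f^*)\ge e^{-2}/n$ for $i\in\mathcal R_q$. Hence $\omega_*\ge e^{-2}/n$. By (8) and the orthogonality of the Hadamard columns, (RE) holds with $\zeta^2=1/(1500e^2)$. The claimed bound is therefore $O(n\lambda^2d^2)=O(n^{7/6})$.

Let $B=\sum_k\hat\beta_{2k}$. Adding $z/d>0$ to each coordinate of $\hat\beta_2$ raises $\lambda P$ by at most $\lambda z$. Optimality therefore gives
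$$\lambda\ge S_{\hat f}\Bigl(\frac{1+\varepsilon\xi}2\Bigr)=\frac\varepsilon n\sum_qE_q^{\hat f}1\{\xi=-1\}.$$
Suppose $\varepsilon|B|\le1$. Then the weights within a cell differ by a factor of at most $e$, so each summand is at least $1/(6e)$. This gives $\lambda\ge\varepsilon/(6000e)$, which is false for large $n$.

Thus $|B|>1/\varepsilon$. The uniform mean of $\hat f-g$ is $B/2$, so (8) gives $\|\hat f-g\|^2\ge n^{6/5}/6$. This exceeds the claimed bound for large $n$. ∎

### 4.2 A fast rate

Suppose $\beta^*\neq0$. Then (RE) at a coordinate vector gives $\zeta\rho_0\le C$, and so $R^2/\omega_*\ge n\kappa^2/U$. In the range of Theorem A, the remainders in (1) and (3) therefore do not tend to zero.

For norm penalties, the same lemma gives a fast rate in the seminorm $\sqrt Q$. The proof combines the case split of [8] and the localization device of [9] with the Hellinger triangle inequality.

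**Theorem D.** Let $\rho(z)=z$, and put
$$\bar\omega=\max_i\max\{\omega_i(g),\omega_i(f^*)\},\qquad \hat\eta=\operatorname{osc}(\hat f-f^*).$$
Outside an event of probability at most $2pd\,e^{-n\kappa^2/8}$, condition (RE) implies
$$Q(\hat f-f^*)\le4(2+\hat\eta)^2\,\bar\omega a^2+16(2+\hat\eta)^4R^2 .$$
If in addition $8C(\bar\omega a^2+36R^2)<\lambda$, then $\hat\eta<1$.

*Proof.* We work on the event where the first bound in (6) holds. Define
$$K(f)=\frac1n\sum_q\mathrm{KL}\bigl(p_q(g)\,\|\,p_q(f)\bigr)=L(f)-L(g)+S_g(f-g),\qquad K^*=K(f^*).$$

*The approximation error.* By Taylor's formula, the $q$th divergence in $K^*$ equals $\int_0^1s\operatorname{Var}_q^{f^*+sr}(r)\,ds$. The derivative of $E_q^{f^*+sr}\phi(r)$ in $s$ is the covariance of $\phi(r)$ with $r$. So this mean is nondecreasing for $\phi(r)=r_+^2$ and nonincreasing for $\phi(r)=r_-^2$. The variance is thus at most $E_q^gr_+^2+E_q^{f^*}r_-^2$. Summing over $q$ gives $K^*\le\bar\omega a^2/2$.

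*The basic inequality.* Let $b$ lie on the segment from $\beta^*$ to $\hat\beta$. Put
$$x=b-\beta^*,\qquad \eta=\operatorname{osc}f_x,\qquad T=K(f_b)+K^*+\tfrac\lambda2P(x).$$
By convexity, the objective at $b$ is no larger than at $\beta^*$. With (6), this gives
$$0\le K(f_b)\le K^*+\tfrac32\lambda P(x_J)-\tfrac12\lambda P(x_{J^c}),\qquad\text{so}\qquad T\le2K^*+2\lambda P(x_J).\tag{9}$$

*Curvature.* We have $p_{qi}(f_b)=p_{qi}(f^*)e^{w_i}$, where $w=f_x-\log E_q^{f^*}e^{f_x}$ and $|w_i|\le\eta$. Since $|e^{w_i/2}-1|\ge|w_i|/(2+\eta)$,
$$\operatorname{Var}_q^{f^*}(f_x)\le(2+\eta)^2\sum_i\Bigl(\sqrt{p_{qi}(f_b)}-\sqrt{p_{qi}(f^*)}\Bigr)^2 .$$
Apply the triangle inequality through $\sqrt{p_q(g)}$, and then the standard bound $\sum_i(\sqrt{p_i}-\sqrt{p_i'})^2\le\mathrm{KL}(p\|p')$. This yields
$$Q(f_x)\le2(2+\eta)^2T.\tag{10}$$

*Two cases.* If $2\lambda P(x_J)\le K^*$, then $T\le3K^*$. Otherwise (9) gives $P(x_{J^c})\le7P(x_J)$. Then (RE) and (10) give
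$$T\le2K^*+2R\sqrt{Q(f_x)}\le2K^*+\tfrac12T+4(2+\eta)^2R^2 .$$
In both cases $T\le2\bar\omega a^2+8(2+\eta)^2R^2$. Taking $b=\hat\beta$ in (10) proves the first claim.

If $\hat\eta\ge1$, choose $b$ on the segment with $\eta=1$. Then
$$1\le2CP(x)\le\frac{4CT}\lambda\le\frac{8C(\bar\omega a^2+36R^2)}\lambda .$$
This proves the second claim. ∎

To interpret Theorem D, let $n_\tau$ be the number of subjects at risk at $\tau$. Directly from the definitions,
$$\bar\omega\le\frac n{n_\tau}\max(U,e^{\operatorname{osc}g}),\qquad Q(v)\ge\frac N{nU}\,\min_c\frac1n\sum_{i:\,Z_i\ge\tau}(v_i-c)^2 .$$
Suppose that $g$, $f^*$ and $\hat f$ are bounded, and that $N/n$ and $n_\tau/n$ are bounded below. Then the mean squared error of $\hat f$ on these subjects, modulo an additive constant, is $O(a^2+\lambda^2\bar d/\zeta^2)$. The implied constant does not depend on $n$.

**Attribution.** Centring the score at the true function follows the Kullback–Leibler approach of [4, 5]. Bounding the penalty from the basic inequality is the standard slow-rate argument [10, Chapter 6]. The new point is that the three bounds (7) make this argument sufficient for (1).
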